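\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline k}
\newcommand{\Gb}{\overline G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

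\begin{document}
\title{On the density of primes with vanishing $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(L,\nabla)$ be a flat line bundle with infinite monodromy on a smooth projective variety over a number field, and suppose that the Albanese variety has complex multiplication. We prove that the $p$-curvature of $\nabla$ vanishes for only $O(x^{1-\delta})$ primes $p\le x$, with an explicit $\delta>0$. We deduce that, for flat bundles of any rank on a CM abelian variety, the vanishing of the $p$-curvature is a Chebotarev condition outside a set of density zero. Both results rest on an upper bound, which does not require complex multiplication, for the number of primes modulo which Frobenius takes prescribed values on a universal vector extension.
\end{abstract}
\maketitle

\section{Introduction}

If $(E,\nabla)$ is a vector bundle with integrable connection on a smooth variety over a number field $K$, then its reduction modulo almost any prime $v$ of $K$ has a $p$-curvature $\psi_v(\nabla)$, where $p$ is the residue characteristic of $v$. The \emph{Grothendieck--Katz conjecture} \cite{Kat72,Kat82} predicts that $\psi_v(\nabla)\ne0$ for infinitely many $v$, unless $\nabla$ has finite monodromy. A finer problem, which is open even in most cases where the conjecture is known, is to determine the density of the set
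\begin{equation}\label{eq:set}
\{p : \psi_v(\nabla)=0\text{ for some }v\mid p\}.
\end{equation}
We write $N(x,\nabla)$ for the number of primes $p\le x$ in this set.

For the connection $d-\alpha\,dt/t$ on $\mathbb G_m$, the $p$-curvature vanishes exactly when $\alpha\bmod v$ lies in $\F_p$, and the Chebotarev density theorem solves the problem. Now take a connection on a non-torsion line bundle over an elliptic curve over $\Q$. Its $p$-curvature amounts to a single element of $\F_p$, for which no Galois-theoretic description is known. If this element behaves randomly, then $N(x,\nabla)$ should grow like $\log\log x$, just as the number of Wieferich primes should. As far as we know, the bound $N(x,\nabla)=o(x/\log x)$ has not previously been proved for any connection of this kind.

In this paper, we solve the density problem in the presence of complex multiplication. We say that an abelian variety \emph{has CM} if, over $\Kb$, it is isogenous to a product of simple abelian varieties with complex multiplication. Let $X$ be a smooth, projective, geometrically connected variety over $K$. All connections are assumed to be integrable.

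\begin{theorem}\label{thm:rank-one}
Suppose that $\Alb(X)$ has CM, and let $g$ be the largest dimension of one of its geometrically simple factors. Let $(L,\nabla)$ be a line bundle with connection on $X$, with infinite monodromy.
\begin{enumerate}
\item If $L$ has infinite order in $\Pic(X)$, then
\[N(x,\nabla)\ll_\nabla x^{2/3}.\]
\item If $L$ has finite order in $\Pic(X)$, then
\[N(x,\nabla)\ll_\nabla x^{g/(g+1)}.\]
\end{enumerate}
\end{theorem}

Thus the $p$-curvature is non-zero for a set of primes of density one. The theorem applies, for example, to every Fermat curve. When $X$ is itself an abelian variety, we can treat connections of any rank:

\begin{theorem}\label{thm:any-rank}
Let $Y$ be an abelian variety over $K$ with CM, and let $(E,\nabla)$ be a vector bundle with connection on $Y$. Put $\delta=\min\{1/3,\,1/(\dim Y+1)\}$. There exist a finite Galois extension $K'/\Q$ containing $K$ and a subset $\mathcal C\subseteq\Gal(K'/\Q)$ with the following property. For all but $O_\nabla(x^{1-\delta})$ primes $p\le x$, and for every prime $v\mid p$ of $K'$,
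\[\psi_v(\nabla)=0\iff\Frob_v\in\mathcal C.\]
In particular, the set \eqref{eq:set} has a natural density, and this density is rational.
\end{theorem}

Special cases of Theorem \ref{thm:rank-one} are entirely elementary to state. The next one comes from the curve $y^2=t^3-36t$.

\begin{corollary}\label{cor:binomial}
The number of primes $p\le x$ such that
\[\sum_{0\le k\le (p-3)/4}\binom{2k}{k}\equiv0\pmod p\]
is $O(x^{2/3})$.
\end{corollary}

Without complex multiplication, we are not able to treat a single connection. We do obtain a power saving for the simultaneous vanishing of more than $2g$ of them.

\begin{theorem}\label{thm:several}
Suppose that $\Alb(X)$ is geometrically simple of dimension $g$. Let $(L_i,\nabla_i)$, $1\le i\le r$, be line bundles with connection on $X$ such that $L_1,\dots,L_r$ are linearly independent in $\Pic(X)$. Then
\[\#\{p\le x:\psi_v(\nabla_1)=\dots=\psi_v(\nabla_r)=0\text{ for some }v\mid p\}\ll x^{\frac12+\frac gr}(\log x)^{8g+1},\]
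where the implied constant depends on the connections.
\end{theorem}

The Grothendieck--Katz conjecture for rank one connections on curves is a theorem of D.~V.\ and G.~V.\ Chudnovsky \cite{CC85}. Andr\'e \cite{And04} and Bost \cite{Bos01} developed their method into general algebraisation theorems, which establish the conjecture for all the connections considered above. These arguments can absorb an exceptional set of primes of density zero; see \cite{Zan25}, and \cite[Sec.\ 2.3]{Tan18}, which builds on work of Gasbarri and Herblot. They therefore show that the $p$-curvature of a connection with infinite monodromy, of the kind considered here, cannot vanish at a set of primes of density one.

One cannot expect density zero from those theorems alone. They apply just as well to the unipotent connection given by a holomorphic differential on a CM elliptic curve over $\Q$, and its $p$-curvature vanishes at the supersingular primes, which have density $1/2$. Related questions about the variation of the Cartier operator with $p$ are raised by Katz in \cite{KatZ}. Our proofs use a different mechanism, in which each prime in \eqref{eq:set} contributes a gain and the remaining primes cost nothing.

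\subsection{Congruences for Frobenius}

Assume that $K/\Q$ is Galois, and fix $\sigma\in\Gal(K/\Q)$. Let $A$ be a geometrically simple abelian variety of dimension $g$ over $K$, and let $A'=A^\sigma$ be its conjugate. We write $A^\natural$ for the universal vector extension of $A$, and $\overline P$ for the image in $A$ of a point $P$ of $A^\natural$. If $v$ is a prime of good reduction with $\Frob_v=\sigma$, then the relative Frobenius is an isogeny $\varphi_v\colon A_v\to A'_v$ between the reductions. By functoriality, it induces a homomorphism
\[\varphi_v^\natural\colon A^\natural_v\to A'^\natural_v.\]

Fix integers $r,s\ge0$, not both zero, together with the following \emph{data}:
\begin{itemize}
\item points $P_1,\dots,P_r\in A^\natural(K)$ such that $\overline P_1,\dots,\overline P_r$ are linearly independent over $\Z$, and arbitrary points $P'_1,\dots,P'_r\in A'^\natural(K)$;
\item vectors $h_1,\dots,h_s\in\Lie A^\natural$ that are linearly independent over $K$, and arbitrary vectors $h'_1,\dots,h'_s\in\Lie A'^\natural$.
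\end{itemize}

\begin{definition}
An element $f\in\Hom(A_{\Kb},A'_{\Kb})\otimes\Q$ \emph{explains} the data if $f(\overline P_i)=\overline{P'_i}$ in $A'(\Kb)\otimes\Q$ for all $i$, and $df^\natural(h_j)=h'_j$ for all $j$.
\end{definition}

The theorems above are deduced from the following estimate.

\begin{theorem}\label{thm:frobenius}
Let $S(x)$ be the set of primes $p\le x$ for which there is a prime $v\mid p$ of $K$ with $\Frob_v=\sigma$ and
\begin{equation}\label{eq:congruences}
\varphi_v^\natural(P_i)\equiv P'_i,\qquad d\varphi_v^\natural(h_j)\equiv h'_j\pmod v
\end{equation}
for all $i$ and $j$. Put
\[\nu=\frac{2g+r}{2r+2s}.\]
\begin{enumerate}
\item If no $f$ explains the data, then $\#S(x)\ll x^\nu$.
\item In all cases, $\#S(x)\ll x^\nu(\log x)^{8g+1}$.
\end{enumerate}
The implied constants depend on $K$, $A$ and the data.
\end{theorem}

This is a power saving precisely when $r+2s>2g$.

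\subsection{Methods}

\subsubsection{Congruences for Frobenius}
We work on the group $G=A^\natural\times A'^\natural$, which has dimension $4g$. Choose coprime integers $m,n$ with $n\approx m\sqrt x$. Modulo $v$, the group $G$ contains the rescaled graph of Frobenius
\[\{(nR,\ m\varphi_v^\natural R):R\in A^\natural_v\}.\]
On this subgroup, the forms of degree $M$ span a space of dimension $O((Mn)^{2g})$. On $G$, they span a space of dimension about $M^{4g}$. So, once $M$ is a large multiple of $n$, most of them vanish on the subgroup.

Although the subgroup depends on $v$, we can name many points on it that do not. The effect of the rescaling is that it contains all of $A^\natural[m]\times A'^\natural[n]$, whatever the action of Frobenius on torsion points may be. If \eqref{eq:congruences} holds, then it also contains $m^r$ cosets of this finite group, made up of division points of height $O(\log x)$, and it is tangent to a fixed subspace of dimension $s$. Evaluating at these points, with derivatives up to order about $M$, imposes roughly $(mn)^{2g}m^rM^s$ conditions. When $M\approx x^\nu$, Philippon's zero estimate \cite{Phi86} shows that no non-zero form satisfies them all in characteristic zero.

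We obtain a non-zero determinant that is divisible by a high power of a prime above each $p\in S(x)$, and we conclude with the product formula. Interpolation determinants were introduced by Laurent \cite{Lau91}, and their divisibility is the basis of Heath-Brown's determinant method \cite{HB02}. We order the conditions as in Bost's slope method \cite{Bos01}.

\subsubsection{Bounds for the $p$-curvature}
A line bundle with connection gives a point $Q$ of a universal vector extension. If its $p$-curvature vanishes at $v$, then $\varphi_v^\natural(Q)\equiv Q^\sigma$. This is the case $r=1$, $s=0$ of \eqref{eq:congruences}, which is not enough for a saving.

Complex multiplication helps in two ways. The endomorphisms produce $2g$ independent points from $Q$. In addition, the kernel of $d\varphi_v^\natural$ is the reduction of a $g$-dimensional subspace that depends only on $\sigma$. Each of these facts alone gives $\nu=1$, but together they give $\nu=2/3$.

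\subsection{Outline of the paper}
Section \ref{sec:connections} translates the vanishing of the $p$-curvature into congruences for Frobenius. Section \ref{sec:tools} contains a height bound and the statement of the zero estimate. We prove Theorem \ref{thm:frobenius} in Section \ref{sec:frobenius}. The results on line bundles follow in Section \ref{sec:rank-one}, and Theorem \ref{thm:any-rank} in Section \ref{sec:any-rank}.

\section{Connections and universal vector extensions}\label{sec:connections}

Whenever finitely many objects over $K$ are in play, we fix models of them over $\OO_K[1/N_0]$. Here, $N_0$ is a sufficiently divisible integer, which in particular is divisible by the primes that ramify in $K$. We only consider primes $v\nmid N_0$, and we write $k_v$ for the residue field. Enlarging $K$ or $N_0$ changes $N(x,\nabla)$ by $O(1)$.

Let $A$ be an abelian variety of dimension $g$. We recall some properties of its universal vector extension
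\[0\to\omega_A\to A^\natural\to A\to0\]
from \cite{MM74}. Here, $\omega_A$ denotes the $g$-dimensional vector group of invariant differentials on the dual $A^\vee$, which we identify with its Lie algebra. The formation of $A^\natural$ commutes with products and base change. A homomorphism $f$ of abelian varieties induces a homomorphism $f^\natural$ of universal vector extensions, and $f^\natural$ is linear on the vector parts. The group $A^\natural$ classifies line bundles in $\Pic^0(A^\vee)$ equipped with a connection, and $\Lie A^\natural=H^1_{\mathrm{dR}}(A^\vee)$. Over a field $k$ of characteristic zero, we have
\begin{equation}\label{eq:antiaffine}
H^0(A^\natural,\OO)=k,\qquad H^1(A^\natural,\OO)=0
\end{equation}
by \cite{Col98}.

\begin{definition}
A point $Q\in A^\natural(K)$ is \emph{$p$-divisible at $v$} if its reduction lies in $pA^\natural(\kb_v)$.
\end{definition}

If $Q$ is $p$-divisible at $v$, then so is $f^\natural(Q)$, for every homomorphism $f$ out of $A$.

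\begin{lemma}\label{lem:point}
Let $(L,\nabla)$ be a line bundle with connection on $X$, and let $A$ be the dual of $\Alb(X)$. After enlarging $K$, some positive tensor power of $(L,\nabla)$ is the pullback of the connection on $\Alb(X)$ given by a point $Q\in A^\natural(K)$. For all but finitely many $v$, if $\psi_v(\nabla)=0$, then $Q$ is $p$-divisible at $v$.
\end{lemma}

\begin{proof}
Choose an Albanese map $X\to Y=\Alb(X)$. It induces isomorphisms on $\Pic^0$ and on global $1$-forms. Since $L$ carries a connection, a positive power of $L$ lies in $\Pic^0(X)$. Two connections on one line bundle differ by a global $1$-form. Hence, a power of $(L,\nabla)$ is the pullback of some $(L_Y,\nabla_Y)$ with $L_Y\in\Pic^0(Y)$, and this defines $Q$.

Suppose that $\psi_v(\nabla)=0$. The $p$-curvature is additive in tensor products of line bundles and commutes with pullback, so $\psi_v(\nabla_Y)$ pulls back to zero on $X_v$. Since $\Omega^1_{Y_v}$ is trivial, $\psi_v(\nabla_Y)$ is the Frobenius pullback of a global $1$-form. For almost all $v$, the map $H^0(Y_v,\Omega^1)\to H^0(X_v,\Omega^1)$ is injective, and so $\psi_v(\nabla_Y)=0$.

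By Cartier's theorem \cite[Thm.\ 5.1]{Kat70}, over $\kb_v$ we have $L_Y\cong\mathcal N^{\otimes p}$ for some line bundle $\mathcal N$, in such a way that the $p$-th powers of local sections of $\mathcal N$ are horizontal. The N\'eron--Severi group of an abelian variety is torsion-free, so $\mathcal N$ defines a point of $A(\kb_v)$. Lift it to a point $R\in A^\natural(\kb_v)$, that is, choose a connection on $\mathcal N$. The $p$-th powers of local sections of $\mathcal N$ are also horizontal for the induced connection on $\mathcal N^{\otimes p}$. Thus, $Q$ reduces to $pR$.
\end{proof}

Note that $Q$ has infinite order if and only if $\nabla$ has infinite monodromy, and that $\overline Q$ has infinite order if and only if $L$ does.

\subsection{Frobenius}
For the rest of this section, $K/\Q$ is Galois and $v$ is a prime with $\Frob_v=\sigma$. We give $A'=A^\sigma$ the conjugate model, so that $A'_v=A_v^{(p)}$.

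\begin{lemma}\label{lem:frobenius}
If $Q\in A^\natural(K)$ is $p$-divisible at $v$, then $\varphi_v^\natural(Q)\equiv Q^\sigma\pmod v$.
\end{lemma}

\begin{proof}
Let $\mathrm{Fr}\colon A_v^\natural\to(A_v^\natural)^{(p)}=A'^\natural_v$ be the relative Frobenius of the group $A^\natural_v$. It raises coordinates to the $p$-th power, so $\mathrm{Fr}(Q)\equiv Q^\sigma$. Both $\mathrm{Fr}$ and $\varphi_v^\natural$ lie over $\varphi_v$. Their difference is therefore a homomorphism to a vector group in characteristic $p$, and it must vanish on $pA^\natural(\kb_v)$.
\end{proof}

\subsection{Complex multiplication}\label{sec:cm}
Suppose that $A$ is geometrically simple with CM by a field $F$ of degree $2g$. Assume that all endomorphisms of $A$ are defined over $K$, and that $K$ contains a Galois closure of $F$. Then
\[\Lie A^\natural=\bigoplus_{\tau\colon F\to K}H_\tau,\]
where $H_\tau$ is a line on which $\End(A)$ acts through $\tau$. Let $\Phi$ be the set of the $g$ embeddings that occur in $\Lie A$, so that $\omega_A$ is the sum of the $H_\tau$ with $\tau\notin\Phi$. We choose $N_0$ so that the characters $\tau$ of $\End(A)$ remain distinct modulo $v$. Define
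\[\Lambda_\sigma=\bigoplus_{\tau\in\Phi}H_{\sigma\tau}.\]

\begin{lemma}\label{lem:cm}
Modulo $v$, the following statements hold.
\begin{enumerate}
\item The map $d\varphi_v^\natural$ vanishes on $\Lambda_\sigma$.
\item The $p$-th powers $D^{[p]}$ of the invariant vector fields $D$ on $A^\natural_v$ span $\Lambda_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in\End(A)$ act on $A'$ as $\gamma^\sigma$. Then $\varphi_v^\natural$ is equivariant. As $d\varphi_v=0$, the image of $d\varphi^\natural_v$ lies in $\omega_{A'}$. The characters that occur in $\omega_{A'}$ are the $\sigma\tau$ with $\tau\notin\Phi$, and none of these occurs in $\Lambda_\sigma$. This proves (i).

The map $D\mapsto D^{[p]}$ is $p$-linear and commutes with endomorphisms, so it sends $H_\tau$ into $H_{\sigma\tau}$. It is the Frobenius of $H^1_{\mathrm{dR}}(A_v^\vee)$ (see \cite[Sec.\ 2.3]{Tan18}), whose kernel is the Hodge subspace $\omega_A$. Hence, it is non-zero on $H_\tau$ exactly when $\tau\in\Phi$. This proves (ii).
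\end{proof}

\section{Heights and zero estimates}\label{sec:tools}

Let $K$, $\sigma$, $A$ and $A'$ be as in Theorem \ref{thm:frobenius}. Put
\[B=A\times A',\qquad G=B^\natural=A^\natural\times A'^\natural.\]
Fix a symmetric ample line bundle $\Theta_A$ on $A$, and let $\Theta=\Theta_A\boxtimes\Theta_A^\sigma$.

We use Serre's compactification $\Gb$ of $G$ \cite{Ser79}. It is the projective bundle over $B$ obtained by adding a hyperplane at infinity to each fibre of $G\to B$. Let $G_\infty=\Gb\setminus G$. The translation action of $G$ extends to $\Gb$, so the invariant vector fields extend to regular vector fields on $\Gb$. The line bundle $\OO(G_\infty)\otimes\Theta^c$ is very ample for all large $c$. Fix $c$ such that this holds for both $c$ and $c-1$, and embed $\Gb$ in projective space by $\OO(G_\infty)\otimes\Theta^c$, with coordinates $X_0,\dots,X_q$.

Degrees of subvarieties, and the absolute logarithmic height $h$, are taken with respect to this embedding. A form of degree $M$ in the $X_i$ restricts to a section of $\Theta^{cM}$ over $G$ that is a polynomial of degree at most $M$ on each fibre of $G\to B$.

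\subsection{Heights of division points}

\begin{lemma}\label{lem:height}
Fix $R_1,\dots,R_e\in G(K)$. Suppose that $P\in G(\Kb)$ satisfies $kP=\sum_ib_iR_i$, where $k\ge1$ and $b_i$ are integers with $|b_i|\le4gk$. Then $h(P)\le\log k+O(1)$, where the implied constant does not depend on $k$ or on the $b_i$.
\end{lemma}

\begin{proof}
Up to a bounded function, $h(P)$ is the sum of $h_{G_\infty}(P)$ and $c$ times the N\'eron--Tate height of $\overline P$. The latter is bounded, since $\overline P=\sum_i(b_i/k)\overline R_i$ in $B(\Kb)\otimes\Q$.

To estimate $h_{G_\infty}$, we use bounded families in the sense of \cite[Sec.\ 2.6]{BG06}. Cover $B$ by finitely many affine open sets $U_a$, over each of which $G\to B$ has a section $\xi_a$. As $B$ is projective, for each place $v$ of $K$ we can write $B(\Kb_v)=\bigcup_aE_{a,v}$, where $(E_{a,v})_v$ is a bounded family in $U_a$. For each $y\in B(\Kb_v)$, choose $a$ with $y\in E_{a,v}$ and put $\xi_v(y)=\xi_a(y)$. Define
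\[u_v(P)=P-\xi_v(\overline P)\in\omega_B(\Kb_v).\]
Let $\|\cdot\|_v$ be the maximum norm with respect to a fixed basis of $\omega_B$. Using $\xi_a$ to trivialise $\Gb$ over $U_a$, we see that $\log^+\|u_v(P)\|_v$ is a system of local heights for $G_\infty$.

The elements $\xi_v(y)+\xi_v(y')-\xi_v(y+y')$ form a bounded family in $G$, and hence in the closed subgroup $\omega_B$. So there are constants $c_v\ge1$, almost all equal to $1$, with
\[\|u_v(P+P')-u_v(P)-u_v(P')\|_v\le c_v\]
for all $P,P'$. We may assume that $\|u_v(\pm R_i)\|_v\le c_v$ too. Expand both sides of the relation $kP=\sum_ib_iR_i$. We find that $\|ku_v(P)\|_v\le c_v$ if $v$ is finite, and that $\|ku_v(P)\|_v\ll k$ if $v$ is archimedean. The same bounds hold for each conjugate of $P$ over $K$. Summing over all places gives $h_{G_\infty}(P)\le\log k+O(1)$.
\end{proof}

\subsection{Philippon's zero estimate}
Fix an embedding $\Kb\subset\C$. If $\Sigma$ is a subset of $G(\C)$, we write $\Sigma(d)$ for the set of sums of $d$ elements of $\Sigma$. If $H$ is a subgroup, we write $|\Sigma/H|$ for the number of cosets of $H$ that meet $\Sigma$, and we use the same notation in $B$. We need the following case of Philippon's theorem, in which the multiplicity parameter equals the degree.

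\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{Phi86}}]\label{thm:philippon}
There is a constant $c_1\ge1$, depending only on the embedding of $G$, with the following property. Let $\Sigma\subset G(\C)$ be a finite set containing $0$, and let $W\subseteq\Lie G_\C$ be a subspace. Suppose that a form of degree $M\ge1$ is not identically zero on $G$, and that it vanishes to order greater than $4gM$ along $W$ at each point of $\Sigma(4g)$. Then there is a connected algebraic subgroup $H\ne G_\C$ such that
\begin{equation}\label{eq:philippon}
M^{\dim(W+\Lie H)}\cdot|\Sigma/H|\cdot\deg H\le c_1M^{4g}.
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:subgroups}
Let $H\ne G_\C$ be a connected algebraic subgroup, and let $C$ be its image in $B_\C$. Then $\Lie H\supseteq\Lie C^\natural$, and one of the following holds:
\begin{enumerate}
\item $C=0$;
\item $C=0\times A'$;
\item the projection $C\to A$ is an isogeny, and its degree $\kappa$ satisfies $\kappa\le\deg H$.
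\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ is an extension of $C$ by the vector space $H\cap\omega_B$. By universality, there is a homomorphism $C^\natural\to H$ over $C$. It differs from the natural map $C^\natural\to G$ by a homomorphism $C^\natural\to\omega_B$, which is zero by \eqref{eq:antiaffine}. Hence, $\Lie H\supseteq\Lie C^\natural$. In particular, $C\ne B$.

Since $A$ and $A'$ are simple of dimension $g$, either (i) or (ii) holds, or $C\to A$ is an isogeny. In the last case, let $u=\dim H-g$. The fibres of the closure $\overline H$ over $C$ are linear spaces of dimension $u$. The classes $\Theta$ and $G_\infty+(c-1)\Theta$ are nef on $\Gb$, and their sum is the hyperplane class. Therefore,
\[\deg H\ge\big(G_\infty+(c-1)\Theta\big)^u\cdot\Theta^g\cdot\overline H=\Theta^g\cdot C\ge\kappa\,(\Theta_A^g)\ge\kappa.\qedhere\]
\end{proof}

\section{Congruences for Frobenius}\label{sec:frobenius}

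This section is devoted to the proof of Theorem \ref{thm:frobenius}. We keep the notation of Section \ref{sec:tools}. Since $s\le2g$, we have $\nu\ge1/2$. We may assume that $\nu<1$ and that $x$ is large. Put
\[\gamma_i=(P_i,P'_i)\in G(K),\qquad W_0=\operatorname{span}\{(h_j,h'_j):1\le j\le s\}\subseteq\Lie G.\]

Let $c_2=(4c)^gh^0(A,\Theta_A)$. Fix positive integers $C_1$ and $C_2$ such that
\begin{equation}\label{eq:constants}
C_1^{2g}\ge2\,(4g)!\,c_2,\qquad C_2>c_1(9C_1^4)^g,
\end{equation}
and define
\[m=\lceil C_2x^{\nu-1/2}\rceil,\qquad n=m\lceil\sqrt x\,\rceil+1,\qquad M=C_1n.\]
Then $m$ and $n$ are coprime. Since $(\nu-\frac12)(r+s)+\frac s2=g$, we have
\begin{equation}\label{eq:parameters}
m\sqrt x\le n\le3m\sqrt x,\qquad C_2\le m\le M\ll x^\nu,\qquad m^rM^s\ge C_2x^g.
\end{equation}

For $f\in\Hom(A_{\Kb},A'_{\Kb})\otimes\Q$, let $B_f\subset B$ be the abelian subvariety whose Lie algebra is the graph of $df$. Every abelian subvariety that maps isogenously to $A$ is of this form, and $\Lie B_f^\natural$ is the graph of $df^\natural$. At most one $f$ explains the data, because a non-zero $f$ is invertible and $r+s\ge1$.

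\begin{definition}
If no $f$ explains the data, then the only \emph{admissible} subgroup of $G(\Kb)$ is $\Delta=0$. If $f$ explains the data, then a subgroup $\Delta\subset G(\Kb)$ is \emph{admissible} if it has prime order $\ell$ with $C_2\le\ell\le x$, and its image in $B$ is not contained in $B_f$.
\end{definition}

Fix an admissible $\Delta$. No implied constant below depends on this choice. Let $\mu$ be the isogeny $(P,P')\mapsto(mP,nP')$, of $G$ or of $B$, and set
\[\Sigma_0=\Big\{\sum_{i=1}^ra_i\gamma_i:0\le a_i<m\Big\}+\Delta,\qquad\Sigma=\mu^{-1}(\Sigma_0),\qquad W=(d\mu)^{-1}(W_0).\]
The vectors $D_j=(nh_j,mh'_j)$ form a basis of $W$. We view them as commuting invariant vector fields, and write $D^{\mathbf t}=D_1^{t_1}\cdots D_s^{t_s}$.

\subsection{The conditions in characteristic zero}

\begin{lemma}\label{lem:injective}
A form of degree $M$ that vanishes to order greater than $4gM$ along $W$ at each point of $\Sigma(4g)$ is identically zero on $G$.
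\end{lemma}

\begin{proof}
If not, then Theorem \ref{thm:philippon} gives a subgroup $H$ satisfying \eqref{eq:philippon}. Let $C$ be its image in $B$. Let $\overline\Sigma$ and $\overline\Sigma_0$ be the images of $\Sigma$ and $\Sigma_0$ in $B$. Then $\overline\Sigma=\mu^{-1}(\overline\Sigma_0)$ and $|\Sigma/H|\ge|\overline\Sigma/C|$. The projection of $\overline\Sigma_0$ to $A$ has at least $m^r$ elements. We go through the cases of Lemma \ref{lem:subgroups}.

Suppose that $C=0$. Then $|\overline\Sigma|\ge(mn)^{2g}m^r$ and $\dim(W+\Lie H)\ge s$. By \eqref{eq:philippon},
\[m^rM^s\le c_1\Big(\frac{M^2}{mn}\Big)^{2g}=c_1\Big(\frac{C_1^2n}{m}\Big)^{2g}\le c_1(9C_1^4)^gx^g.\]
This contradicts \eqref{eq:constants} and \eqref{eq:parameters}.

Suppose that $C=0\times A'$. Then $|\overline\Sigma/C|\ge m^{2g+r}$. Since $W$ projects injectively to $\Lie A^\natural$, we have $\dim(W+\Lie H)\ge2g+s$. Thus,
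\[m^rM^s\le c_1(M/m)^{2g}\le c_1(9C_1^2)^gx^g,\]
which is again a contradiction.

Finally, suppose that $C\to A$ is an isogeny of degree $\kappa$. Then $\mu(C)=B_f$ for some $f$. The map $B/C\to B/B_f$ induced by $\mu$ sends the image of $\overline\Sigma$ onto the image of $\overline\Sigma_0$. The set $\overline\Sigma$ is stable under translation by $0\times A'[n]$. The image of this group in $B/C$ lies in the kernel of the map, and has order at least $n^{2g}/\kappa$. Hence,
\[|\overline\Sigma/C|\cdot\deg H\ge n^{2g}\,|\overline\Sigma_0/B_f|.\]
Put $e=\dim(W_0+\Lie B_f^\natural)-2g$. Applying $d\mu$, we see that $\dim(W+\Lie H)\ge2g+e$. So \eqref{eq:philippon} gives
\[M^e\,|\overline\Sigma_0/B_f|\le c_1C_1^{2g}<C_2.\]
As $M\ge C_2$, we must have $e=0$, that is, $W_0\subseteq\Lie B_f^\natural$. As $m\ge C_2$, each $\overline\gamma_i$ must have finite order modulo $B_f$. These two statements say that $f$ explains the data. But then the admissibility of $\Delta$ gives $|\overline\Sigma_0/B_f|\ge\ell\ge C_2$, a contradiction.
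\end{proof}

\subsection{The conditions in characteristic $p$}

Let $S(x,\Delta)$ be the set of primes $p\le x$, with $p\nmid N_0mn|\Delta|$, for which there is a prime $v\mid p$ of $K(\Delta)$ with the following properties:
\begin{itemize}
\item the prime of $K$ below $v$ has Frobenius $\sigma$ and satisfies \eqref{eq:congruences};
\item the reduction of $\Delta$ modulo $v$ lies in the graph of $\varphi_v^\natural$.
\end{itemize}
Fix such a $v$, and extend it in any way to $\Kb$. Over $\kb_v$, consider the homomorphism
\[\iota\colon A_v^\natural\to G_v,\qquad R\mapsto(nR,\ m\varphi_v^\natural R).\]

\begin{lemma}\label{lem:graph}
Every point of $\Sigma(4g)$ is integral at $v$, and its reduction lies in $\iota(A^\natural(\kb_v))$. Moreover, $D_j\equiv d\iota(h_j)\pmod v$ for all $j$.
\end{lemma}

\begin{proof}
The last assertion is immediate from \eqref{eq:congruences}. Let $P\in\Sigma(4g)$. Then $\mu(P)$ lies in the group generated by $\Delta$ and the $\gamma_i$. It is therefore integral, and reduces to a point $(y,\varphi_v^\natural y)$ of the graph. Since $p\nmid mn$, the map $\mu$ is finite \'etale at $v$, so $P$ is integral too.

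Choose $R\in A^\natural(\kb_v)$ with $mnR=y$. Then $\mu(\iota(R))=(y,\varphi_v^\natural y)$, so the reduction of $P$ differs from $\iota(R)$ by an element of $\ker\mu=A^\natural_v[m]\times A'^\natural_v[n]$. Now, $m$ and $n$ are coprime, and $\varphi_v^\natural$ is bijective on $n$-torsion. Hence,
\[\iota(A^\natural_v[m])=A^\natural_v[m]\times0,\qquad\iota(A^\natural_v[n])=0\times A'^\natural_v[n],\]
and $\ker\mu$ lies in the image of $\iota$.
\end{proof}

\begin{lemma}\label{lem:count}
The pullbacks under $\iota$ of the forms of degree $M$ span a $\kb_v$-vector space of dimension at most $M^{4g}/(2\,(4g)!)$.
\end{lemma}

\begin{proof}
Let $\overline\iota\colon A_v\to B_v$ be the map below $\iota$. Since $\varphi_v^*\Theta_A^{(p)}\cong\Theta_A^p$, the line bundle $\overline\iota^*\Theta$ is numerically equivalent to $\Theta_A^{n^2+m^2p}$. By \eqref{eq:parameters}, we have $n^2+m^2p\le2n^2$, so
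\[h^0(A_v,\overline\iota^*\Theta^{cM})\le(2cMn^2)^gh^0(A,\Theta_A).\]
The map $\iota$ is linear on the vector parts. So the pullback of a form of degree $M$ is a section of $\overline\iota^*\Theta^{cM}$ over $A_v^\natural$ that is a polynomial of degree at most $M$ on each fibre of $A^\natural_v\to A_v$. Filter the space of such sections by their degree on the fibres. The $i$-th graded piece embeds in $H^0(A_v,\overline\iota^*\Theta^{cM})\otimes\operatorname{Sym}^i\omega_{A_v}^*$. The dimension is therefore at most
\[\binom{M+g}{g}(2cMn^2)^gh^0(A,\Theta_A)\le c_2(Mn)^{2g}=c_2C_1^{-2g}M^{4g},\]
and we conclude by \eqref{eq:constants}.
\end{proof}

\subsection{The determinant}

\begin{proposition}\label{prop:main}
We have
\[\sum_{p\in S(x,\Delta)}\log p\ll[K(\Delta):K]\,M\log x.\]
\end{proposition}

\begin{proof}
Let $K_1$ be the field generated over $K(\Delta)$ by the points of $\Sigma(4g)$. It is unramified at all primes not dividing $N_0mn|\Delta|$. For each place $w$ of $K_1$, let $|\cdot|_w$ extend the usual absolute value on $\Q$, and put $d_w=[K_{1,w}:\Q_w]/[K_1:\Q]$.

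Choose monomials of degree $M$ that form a basis of the degree $M$ part of the homogeneous coordinate ring of $\Gb$. Let $J$ be their number, and let $V$ be their span over $K_1$. Since $\dim\Gb=4g$, we have
\[M^{4g}/(4g)!\le J\ll M^{4g}.\]
For each $P\in\Sigma(4g)$, choose an index $i(P)$ with $X_{i(P)}(P)\ne0$. For $|\mathbf t|\le4gM$, define a linear functional on $V$ by
\[\lambda_{P,\mathbf t}(F)=D^{\mathbf t}\big(F/X_{i(P)}^M\big)(P).\]
By Lemma \ref{lem:injective}, these functionals span the dual of $V$. List them in order of non-decreasing $|\mathbf t|$, and select each one that is not in the span of its predecessors. This gives a set $I$ of $J$ pairs $(P,\mathbf t)$. Let $\mathcal D\in K_1^\times$ be the determinant of the values of the selected functionals on our monomials.

For each place $w$, choose an index $i(P,w)$ for which $|X_{i(P,w)}(P)|_w$ is maximal. Define $\lambda^w_{P,\mathbf t}$ as above with $i(P,w)$ in place of $i(P)$, and let $\mathcal D_w$ be the corresponding determinant, formed with the same set $I$. By Leibniz's rule,
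\[\lambda^w_{P,\mathbf t}-\Big(\frac{X_{i(P)}}{X_{i(P,w)}}(P)\Big)^M\lambda_{P,\mathbf t}\]
is a linear combination of the $\lambda_{P,\mathbf t'}$ with $|\mathbf t'|<|\mathbf t|$. These lie in the span of the functionals selected before $\lambda_{P,\mathbf t}$. Hence,
\[\mathcal D_w=\mathcal D\prod_{(P,\mathbf t)\in I}\Big(\frac{X_{i(P)}}{X_{i(P,w)}}(P)\Big)^M.\]

If $P\in\Sigma(4g)$ and $k=mn|\Delta|$, then $kP$ is an integer combination of the points $(P_i,0)$ and $(0,P_i')$, with coefficients between $0$ and $4gk$. So $h(P)\ll\log x$ by Lemma \ref{lem:height}. The product formula now gives
\begin{equation}\label{eq:lower}
\sum_wd_w\log|\mathcal D_w|_w=-M\sum_{(P,\mathbf t)\in I}h(P)\ge-O(JM\log x).
\end{equation}

We turn to upper bounds. The invariant vector fields are regular on $\Gb$. So, on the chart $X_i\ne0$, each of the fields $(h_j,0)$ and $(0,h'_j)$ sends each affine coordinate to a fixed polynomial in the affine coordinates. We may assume that these polynomials have coefficients in $\OO_K[1/N_0]$. Applying $D_j$ to a polynomial of degree $d$ then raises its degree by $O(1)$. At an archimedean place, it multiplies the sum of the absolute values of the coefficients by $O(nd)$. At a finite place, it multiplies their maximum by $O(1)$, and by at most $1$ if $w\nmid N_0$. In the chart $i(P,w)$, the coordinates of $P$ have absolute value at most $1$. It follows that
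\begin{equation}\label{eq:upper}
\log|\mathcal D_w|_w\le\begin{cases}O(JM\log x)&\text{if }w\mid N_0\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}

Now let $p\in S(x,\Delta)$, let $v$ be a prime of $K(\Delta)$ as in the definition of this set, and let $w$ be any place of $K_1$ above $v$. The matrix defining $\mathcal D_w$ has $w$-integral entries. Let $F$ be a $\kb_v$-linear combination of our monomials with $\iota^*F=0$. By Lemma \ref{lem:graph}, each $P\in\Sigma(4g)$ reduces into the image of $\iota$, and $\iota^*\circ D_j=h_j\circ\iota^*$ on functions. So the reduction of every $\lambda^w_{P,\mathbf t}$ vanishes on $F$. By Lemma \ref{lem:count}, the matrix therefore has rank at most $J/2$ modulo $w$. Since $w$ is unramified over $p$, we obtain
\begin{equation}\label{eq:gain}
\log|\mathcal D_w|_w\le-\tfrac12J\log p.
\end{equation}
The sum of the weights $d_w$ over $w\mid v$ is at least $1/[K(\Delta):\Q]$. Comparing \eqref{eq:lower} with \eqref{eq:upper} and \eqref{eq:gain}, and dividing by $J$, proves the proposition.
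\end{proof}

The primes $p>\sqrt x$ each contribute at least $\frac12\log x$ to the sum, and $\nu\ge1/2$. Hence,
\begin{equation}\label{eq:count}
\#S(x,\Delta)\ll[K(\Delta):K]\,x^\nu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:frobenius} (i)]
The group $\Delta=0$ is admissible. Apart from the $O(\log x)$ primes dividing $N_0mn$, every prime of $S(x)$ lies in $S(x,0)$. So the bound is \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frobenius} (ii)]
We may assume that some $f$ explains the data. Write $f=f_1/a$, where $f_1$ is a homomorphism and $a$ is a positive integer. Every point $(y,y')$ of $B_f$ satisfies $ay'=f_1(y)$.

Let $p\in S(x)$, let $v$ be a prime at which \eqref{eq:congruences} holds, and extend $v$ to $\Kb$. Discarding $O(\log x)$ primes, we may assume that $p\nmid N_0mn$ and that the integer
\[\deg(a\varphi_v)-\deg f_1=a^{2g}p^g-\deg f_1\]
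is non-zero, where $\deg f_1=0$ if $f_1=0$. This integer is $O(x^g)$. Hence, there is a prime $\ell\ne p$ that does not divide it, with $C_2\le\ell\ll\log x$.

The degree of a homomorphism modulo $\ell$ is determined by its effect on $\ell$-torsion. So there is a point $y\in A[\ell]$ with $a\varphi_v(y)\not\equiv f_1(y)\pmod v$. Let $y'\in A'[\ell]$ be the point that reduces to $\varphi_v(y)$. Let $\Delta$ be generated by the unique point of $G[\ell]$ above $(y,y')$. Then $\Delta$ is admissible. It reduces into the graph of $\varphi_v^\natural$, because $\ell$-torsion points lift uniquely to the vector extension in characteristic $p$ as well. Thus, $p\in S(x,\Delta)$.

There are $O((\log x)^{4g+1})$ possibilities for $\Delta$, and each has $[K(\Delta):K]\le\ell^{4g}\ll(\log x)^{4g}$. Summing \eqref{eq:count} over them completes the proof.
\end{proof}

\section{Connections of rank one}\label{sec:rank-one}

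Let $X$ and $(L,\nabla)$ be as in Theorem \ref{thm:rank-one}. Let $Q$ be the point given by Lemma \ref{lem:point}; it has infinite order. It is enough to count the primes $p\le x$ such that $Q$ is $p$-divisible at some $v\mid p$.

Enlarge $K$ so that it is Galois over $\Q$, and so that the dual of $\Alb(X)$ admits an isogeny over $K$ to a product of abelian varieties as in Section \ref{sec:cm}. We may replace $Q$ by a non-zero multiple, and then by its image in the universal vector extension of any one factor, since neither step shrinks the set to be counted. As $\Gal(K/\Q)$ is finite, we may also restrict to primes $v$ with a given Frobenius $\sigma$.

\subsection{The case where $L$ has infinite order}

\begin{proof}[Proof of Theorem \ref{thm:rank-one} (i)]
The point $\overline Q$ has infinite order, and so does its image in some simple factor. Hence, we may assume that $Q\in A^\natural(K)$, where $A$ is as in Section \ref{sec:cm} and $\overline Q$ has infinite order. Write $d=\dim A$.

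Let $\alpha_1,\dots,\alpha_{2d}$ be a $\Z$-basis of $\End(A)$, and let $h_1,\dots,h_d$ be a basis of $\Lambda_\sigma$. Take
\[P_i=\alpha_i^\natural(Q),\qquad P'_i=P_i^\sigma,\qquad h'_j=0.\]
The points $\overline P_i$ are linearly independent, because each non-zero endomorphism of $A$ is an isogeny. If $Q$ is $p$-divisible at $v$, then so is each $P_i$, and \eqref{eq:congruences} holds by Lemmas \ref{lem:frobenius} and \ref{lem:cm}~(i).

Suppose that $f$ explains these data. Then $df^\natural$ vanishes on $\Lambda_\sigma$, so $f$ is not invertible, and hence $f=0$. This is impossible, since $\overline{P'_1}$ has infinite order. So Theorem \ref{thm:frobenius}~(i) applies with $r=2d$ and $s=d$, and
\[\nu=\frac{2d+2d}{4d+2d}=\frac23.\qedhere\]
\end{proof}

\subsection{The case where $L$ has finite order}

\begin{proof}[Proof of Theorem \ref{thm:rank-one} (ii)]
A multiple of $Q$ is a non-zero element of the vector part, and isogenies induce isomorphisms on vector parts. Hence, we may assume that $Q$ is a non-zero element of $\omega_A(K)$, where $A$ is as in Section \ref{sec:cm} and has dimension $d\le g$.

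On $\omega_A$, the map $\varphi_v^\natural$ is linear, so it agrees with its differential. Thus, if $Q$ is $p$-divisible at $v$, then Lemma \ref{lem:frobenius} gives
\[d\varphi_v^\natural(Q)\equiv Q^\sigma\pmod v.\]
If $Q\in\Lambda_\sigma$, then Lemma \ref{lem:cm}~(i) forces $Q^\sigma\equiv0\pmod v$, which holds for only finitely many $v$. Otherwise, let $h_1,\dots,h_d$ be a basis of $\Lambda_\sigma$, put $h'_1=\dots=h'_d=0$, and take $h_{d+1}=Q$ and $h'_{d+1}=Q^\sigma$. As before, only $f=0$ could explain these data, and it does not, because $Q^\sigma\ne0$. So Theorem \ref{thm:frobenius}~(i) applies with $r=0$ and $s=d+1$, and
\[\nu=\frac d{d+1}\le\frac g{g+1}.\qedhere\]
\end{proof}

\subsection{Several connections}

\begin{proof}[Proof of Theorem \ref{thm:several}]
Let $A$ be the dual of $\Alb(X)$, and assume that $K/\Q$ is Galois. Lemma \ref{lem:point} gives points $Q_1,\dots,Q_r\in A^\natural(K)$ whose images in $A$ are linearly independent. Fix $\sigma$. For almost all $v$ with $\Frob_v=\sigma$, the vanishing of all $r$ of the $p$-curvatures implies that $\varphi_v^\natural(Q_i)\equiv Q_i^\sigma$ for all $i$, by Lemma \ref{lem:frobenius}. Now apply Theorem \ref{thm:frobenius}~(ii) with $s=0$, and sum over $\sigma$.
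\end{proof}

\subsection{An example}

\begin{proof}[Proof of Corollary \ref{cor:binomial}]
The elliptic curve $y^2=t^3-36t$ has CM by $\Z[i]$. Its rational torsion points are killed by $2$, so $P=(-3,9)$ has infinite order. The differential
\[\eta=\frac{9\,dt}{(t+3)y}\]
has simple poles at $\pm P$, with residues $\pm1$, and no other poles. Hence, $\nabla=d+\eta$ is a connection without singularities on the line bundle $\OO((P)-(-P))$, which has infinite order. For $p\ge5$, its $p$-curvature vanishes if and only if $\eta$ is fixed by the Cartier operator $\mathsf C$ \cite[Sec.\ 7.1]{Kat72}.

Write $b(t)=(t^3-36t)^{(p-1)/2}=\sum_jb_jt^j$. Then $b(-3)=9^{p-1}=1$ in $\F_p$, so
\[\eta=\frac9{y^p}\Big(\frac1{t+3}+\frac{b(t)-b(-3)}{t+3}\Big)dt.\]
The second term in the brackets is a polynomial of degree less than $2p-1$. Therefore, $\mathsf C(\eta)=\eta+9\beta\,dt/y$, where $\beta$ is the coefficient of $t^{p-1}$ in this polynomial. We have
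\[\beta=\sum_{j\ge p}b_j(-3)^{j-p}=(-3)^{(p-3)/2}\sum_{0\le k\le(p-3)/4}\binom{(p-1)/2}{k}(-4)^k.\]
Since $\binom{(p-1)/2}k(-4)^k\equiv\binom{2k}k\pmod p$, the congruence in the corollary holds exactly when the $p$-curvature vanishes. The bound is now Theorem \ref{thm:rank-one}~(i).
\end{proof}

\section{Connections of higher rank}\label{sec:any-rank}

\begin{proof}[Proof of Theorem \ref{thm:any-rank}]
The fundamental group of $Y(\C)$ is abelian, so over $\C$ the connection $(E,\nabla)$ has a filtration with quotients of rank one. By specialisation, it has such a filtration over a finite extension of $K$. We enlarge $K$ freely in what follows, keeping it Galois over $\Q$, and take $K'$ to be the resulting field.

Suppose first that one of the quotients has infinite monodromy. If $\psi_v(\nabla)=0$, then the $p$-curvature of this quotient vanishes too. By Theorem \ref{thm:rank-one}, we can take $\mathcal C=\emptyset$.

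Now suppose that all the quotients have finite monodromy. Pulling back along a smooth surjective map does not affect whether the $p$-curvature vanishes. After pulling back along an isogeny, we may therefore assume that all the quotients are trivial, and that $Y$ is a product of abelian varieties as in Section \ref{sec:cm}. For $\sigma\in\Gal(K/\Q)$, let $\Lambda_\sigma\subset\Lie Y^\natural$ be the direct sum of the subspaces attached to the factors.

Pull back once more, to $Y^\natural$. By \eqref{eq:antiaffine}, the filtration splits as a filtration of vector bundles, and every global $1$-form on $Y^\natural$ is invariant. So the bundle is trivial, and the connection is $d+\rho$, where $\rho$ is a $K$-linear map from $\Lie Y^\natural$ to strictly upper triangular matrices. If $p$ is at least the rank of $E$, then the value of the $p$-curvature on an invariant vector field $D$ is
\[(D+\rho(D))^p-D^{[p]}-\rho(D^{[p]})=\rho(D)^p-\rho(D^{[p]})=-\rho(D^{[p]}).\]
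Let $\sigma=\Frob_v$. By Lemma \ref{lem:cm}~(ii), we have $\psi_v(\nabla)=0$ if and only if $\rho$ vanishes on $\Lambda_\sigma$ modulo $v$. For all but finitely many $v$, this is equivalent to $\rho(\Lambda_\sigma)=0$. We can thus take
\[\mathcal C=\{\sigma\in\Gal(K/\Q):\rho(\Lambda_\sigma)=0\}.\]

In both cases, up to a set of density zero, \eqref{eq:set} consists of the primes whose Frobenius class meets $\mathcal C$. The last assertion of the theorem follows from the Chebotarev density theorem.
\end{proof}

\end{document}
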